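\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1} {\em (#2)}\quad}

\begin{document}

\title{Ergodicity and its failure for spatially interacting Fleming-Viot processes with mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider Fleming-Viot diffusions with haploid selection and state-dependent mutation which interact by migration on a countable geographic space. We bound the time at which a set-valued dual is trapped. The bound holds for every compact type space and does not depend on geography, migration or resampling. For finitely many types it gives an ergodic theorem, with a rate, whenever the mutation load $\lambda$ of the deterministic model is at most the rate $\bar m$ of state-independent mutation.

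This condition cannot be relaxed to $\lambda\le(1+\delta)\bar m$ for any $\delta>0$. In particular, contrary to a statement of Dawson and Greven, strictly positive mutation rates do not imply ergodicity. With four types we construct several equilibria for the McKean-Vlasov process, on every hierarchical group and on $\Z^D$, $D\ge2$. If all bounded migration kernels are admitted, positive mutation rates guarantee ergodicity if and only if there are at most two types.
\end{abstract}

\noindent{\bf Keywords:} Interacting Fleming-Viot processes, set-valued dual, mutation load, ergodic theorem, phase transition.

\setcounter{section}{-1}
\section{Background and motivation}

We study when a spatial population subject to resampling, migration, selection and mutation forgets its initial state. The standard tool is duality. One follows the potential ancestors of a sample backwards in time, and the process is ergodic if the types in the sample are eventually decided by the mutations met on the way. On an infinite geographic space the number of potential ancestors can grow without bound, so this need not happen.

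For two types the equilibria were determined by Shiga and Uchiyama \cite{SU}. Dawson and Greven \cite{DG99} treated general type spaces when state-independent mutation is sufficiently strong. For the related non-spatial particle systems, Ferrari and Mari\'c \cite{FM} used a backward construction which requires this mutation rate to exceed the largest killing rate; see also Cloez and Thai \cite{CT}. For a single colony, ergodicity is known in great generality; see Hummel \cite{H}.

In \cite{DG} Dawson and Greven introduced a set-valued dual. Their Theorem 4 states that, with finitely many types and strictly positive mutation rates, ergodicity holds for finite systems (part (a)), for the McKean-Vlasov process (part (b)) and on the hierarchical group (part (d)). Part (c) connects the first two equilibria. The McKean-Vlasov statement is taken up again in \cite[Theorem 7]{D}. The argument for (b) and (d) rests on the assertion that one site in a growing cloud of dual particles will eventually trap the whole dual.

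We show that (b) and (d) are false in this generality, and we replace them by an ergodic theorem whose condition has an optimal constant.
\begin{itemize}
\item Theorem \ref{T.res} bounds the trapping time of the dual, for general type and geographic spaces. The bound is attained.
\item Theorem \ref{T.erg} is the resulting ergodic theorem, valid for all initial states. For finitely many types its condition is $\lambda\le\bar m$. This allows arbitrarily strong selection for a set of mutation matrices with non-empty interior.
\item Theorem \ref{T.non} gives counterexamples to (b) and (d), and on $\Z^D$ for $D\ge2$, with four types. With five types they exist for $\lambda/\bar m$ arbitrarily close to $1$.
\item Theorem \ref{T.three} shows that for general migration kernels three types suffice.
\end{itemize}
We do not decide the case of three types on a group or in the McKean-Vlasov limit, nor whether ergodicity can fail on $\Z$.

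Our dual is an ancestral selection graph \cite{KN} with the selection rule of the dual $\mathcal G^+$ of \cite{DG}. Ordering ancestral lines and discarding those which are not needed is an idea used in \cite{DG} and, for two types, in \cite{LKBW}. What we add is a supermartingale for the depth-first exploration of this graph. The counterexamples use an effect of Hill-Robertson type \cite{HR}: in the presence of resampling, variance in fitness makes selection less effective.

\section{The model}

\subsection{Ingredients}

We write $x(f)=\int f\,dx$.

$(\alpha)$ The {\em type space} $\I$ is a compact metric space. If it is finite, $M=|\I|$.

$(\beta)$ The {\em geographic space} $S$ is countable, and the migration rates $a(\xi,\xi')\ge0$ satisfy $\sup_\xi\sum_{\xi'}a(\xi,\xi')<\infty$. On the hierarchical group $\Omega_N=\bigoplus_{i\ge0}\Z/N\Z$ we use the kernels of \cite{DG}: for each $\ell\ge1$, a jump to a uniform point of the ball of radius $\ell$, which has $N^\ell$ points, occurs at rate $c_{\ell-1}/N^{\ell-1}$.

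$(\gamma)$ {\em Selection} is given by $s\ge0$ and a continuous $\chi:\I\to[0,1]$ with maximum $1$. Put $\kappa=s(1-\chi)$. The {\em resampling rate} is $d\ge0$.

$(\delta)$ {\em Mutation} has the generator $Qf(u)=\int(f(u')-f(u))\,m(u,du')$, where $m$ is a finite, weakly continuous kernel. Fix $\bar m\ge0$ and $\rho\in\CP(\I)$ with $m(u,\cdot)\ge\bar m\rho$ for all $u$. Then
\[
Qf=\bar m(\rho(f)-f)+Q'f
\]
with a bounded jump generator $Q'$. For finite $\I$ the diagonal entries of $m=(m_{ij})$ play no role, and we take $\bar m\rho(j)=\min_{i\ne j}m_{ij}$.

\subsection{The martingale problem}

The process $X(t)=(x_\xi(t))_{\xi\in S}$ has continuous paths in $\CP(\I)^S$. Each $x_\xi(f)$ is a semimartingale with drift
\begin{equation}\label{drift}
\sum_{\xi'}a(\xi,\xi')(x_{\xi'}-x_\xi)(f)+x_\xi(Qf)+s\big(x_\xi(\chi f)-x_\xi(\chi)x_\xi(f)\big).
\end{equation}
The martingale parts at different sites are orthogonal. At one site their covariation has density $d\,(x_\xi(fg)-x_\xi(f)x_\xi(g))$. This determines a Feller process \cite{DG99,DG}, with semigroup $P_t$. Our $d$ is twice the coefficient in the generator of \cite{DG}.

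The {\em McKean-Vlasov process} has one site, and its migration term is $c(E[x(t)]-x(t))$. A process is {\em ergodic} if its law converges to the same equilibrium from every initial law.

\section{Set-valued dual}

\subsection{The dual process and the duality relation}

We call backward time {\em depth}.

\begin{definition}[Marked ancestral graph]\label{D.graph}
Start $n$ lines at sites $\xi_1,\dots,\xi_n$. Lines move with the rates $a$, and each pair at a common site coalesces at rate $d$. Each line carries three kinds of marks.
\begin{itemize}
\item {\em Resets}, at rate $\bar m$. The line ends and receives a type drawn from $\rho$.
\item {\em Mutation marks}. These carry independent random maps $\I\to\I$ which realize $Q'$.
\item {\em Tests}, at rate $s$. A test carries a uniform label $Z\in[0,1]$ and starts a new line, the {\em substitute}, at the same site.
\end{itemize}
Given the types of the $n_t$ lines at depth $t$, transport them towards depth $0$, applying the mutation maps. At a test a line of type $u$ keeps its type if $Z\le\chi(u)$. Otherwise it {\em fails} and takes the type of the substitute. This defines a random map $\Gamma_t:\I^{n_t}\to\I^n$. For a Borel set $G\subset\I^n$ the set-valued dual is $G_t=\Gamma_t^{-1}(G)$, together with the locations $\xi_j(t)$ of the lines.
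\end{definition}

\begin{proposition}[Duality relation, after \cite{DG}]\label{P.dual}
Let $H_G(X)=(\bigotimes_{i\le n}x_{\xi_i})(G)$. Then
\[
P_tH_G(X)=E\Big[\Big(\bigotimes_{j\le n_t}x_{\xi_j(t)}\Big)(G_t)\Big].
\]
\end{proposition}

\begin{proof}
Averaged over its label, a test changes $x(f)$ into $x(\chi f)+x(1-\chi)x(f)$. This produces the selection term of \eqref{drift}. Moves, resets and mutation marks produce the other terms, and coalescence produces the covariation. So the two generators agree on the duality function. This function is bounded by $1$, and $n_t$ is dominated by a Yule process. Hence \cite[Theorem 4.4.11]{EK} applies, as in \cite[Theorem 2]{DG}.
\end{proof}

\subsection{The time to resolution}

Introduce a symbol $\dagger$ which passes every test and is fixed by all mutation maps, and assign it to all lines at depth $t$. The graph is {\em resolved at depth $t$} if none of the $n$ outputs is $\dagger$. By induction over the marks, a line which does not carry $\dagger$ has the same type for every assignment of types at depth $t$. On resolution $\Gamma_t$ is therefore constant, and $G_t$ is in one of the traps $\emptyset$, $\I^{n_t}$.

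Let $Y$ be the Markov process with generator $Q$, and put
\[
g(r,u)=e^{\bar mr}E_u\Big[\exp\Big(-\int_0^r\kappa(Y_t)\,dt\Big)\Big],\qquad
W(t)=1+\bar m\int_0^t\rho(g(r,\cdot))\,dr.
\]

\begin{theorem}[Time to resolution]\label{T.res}
For all $S$, $a$ and $d$, the probability that the graph started with $n$ lines is not resolved at depth $t$ is at most $n/W(t)$.
\end{theorem}

\begin{proof}
\step{1}{Finite populations}
Put $K\ge2$ individuals at each site. Give each of them a half-line of depths with independent Poisson marks. Resets, mutation marks and tests are as above, and a test points to a uniformly chosen other individual of the site. In addition an individual at $\xi$ has arrows at rate $d/2$ to each other individual at $\xi$, and at rate $a(\xi,\xi')/K$ to each individual at $\xi'\ne\xi$.

Lines which follow the arrows, and branch at tests, make the transitions of Definition \ref{D.graph}. The only exception is that a migrant or a substitute may land on an individual which is already occupied. With $k$ lines this has rate $O(k^2/K)$. So the marked graph up to depth $t$ converges in total variation as $K\to\infty$. By a union bound in the finite model, it suffices to treat $n=1$ for fixed $K$.

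\step{2}{Exploration}
We explore the graph in two modes. We keep a {\em route}, which is a path of increasing depth from the sampled individual to the current point. We start at depth $0$ in search mode.

In {\em search mode} the route is extended at unit speed along the arrows. Only arrows and resets are revealed. When we meet a reset, or a point whose type has already been evaluated, we take that type and change mode.

In {\em evaluation mode} the route is retracted at unit speed. We carry the type along, record it, and reveal mutation marks and tests. At a failed test we move to the substitute and return to search mode.

We stop on reaching depth $t$ or on returning to depth $0$. This happens in finite time, since the graph is finite. In the second case the graph is resolved.

A search started at depth $r$ visits only larger depths, so it cannot meet the older part of the route. Every other visited point has been evaluated. Thus each segment is traversed at most once in each mode, and the marks revealed on it are independent of the past of the exploration.

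\step{3}{A supermartingale}
Assign the value $W(r)$ to search mode at depth $r$, and the value $W(r)-g(r,u)$ to evaluation mode at depth $r$ with type $u$. Ignore for the moment the meetings with evaluated points. In search mode the value then has drift $W'(r)-\bar m\rho(g(r,\cdot))=0$. In evaluation mode tests are failed at rate $\kappa(u)$, and the drift is
\[
-W'+\partial_rg-Q'g+\kappa g=0,
\]
because $\partial_rg=(Q+\bar m-\kappa)g=Q'g+\bar m\rho(g)-\kappa g$.

A meeting with an evaluated point lowers the value, since $g\ge0$. Hence the value is a bounded supermartingale. It starts at $1$, and it ends at $W(t)$ or at $W(0)-g(0,u)=0$. So depth $t$ is reached with probability at most $1/W(t)$.
\end{proof}

\begin{remark}[The bound is attained]
Take one site and $d=0$. Regard $\dagger$ as a type of fitness $1$ which mutates only by resets. Started from $\delta_\dagger$, the process is the normalized solution of the linear equation with generator $Q-\kappa$. In that equation $\dagger$ has mass $e^{-\bar mt}$ and the total mass is $e^{-\bar mt}W(t)$. So equality holds in Theorem \ref{T.res} for $n=1$.
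\end{remark}

\section{Application: Ergodic theorem}

\begin{theorem}[Ergodic theorem]\label{T.erg}
Assume $W(\infty)=\infty$.

(a) For all $S$, $a$ and $d$ the process is ergodic. Its equilibrium $\nu$ satisfies
\begin{equation}\label{rate}
|P_tH_G(X)-\nu(H_G)|\le n/W(t)
\end{equation}
for all $X$, all $\xi_1,\dots,\xi_n$ and all Borel sets $G\subset\I^n$.

(b) If $S$ is an infinite group and $a$ is shift-invariant, then $\nu$ is shift-invariant and mixing.

(c) The McKean-Vlasov process is ergodic. The equilibria of the systems with $N$ sites and $a\equiv c/N$ converge, as $N\to\infty$, to the product of copies of its equilibrium.
\end{theorem}

\begin{proof}
(a) Proposition \ref{P.dual} and Theorem \ref{T.res} give $|P_tH_G(X)-P_tH_G(X')|\le n/W(t)$. An equilibrium $\nu$ exists by compactness and the Feller property. Integrate over $X'$ with respect to $\nu$, and recall that mixed moments determine convergence.

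(b) Shift invariance follows from uniqueness. Fix $t$ and a constant initial state. The graphs of two samples meet before depth $t$ with probability tending to $0$ as one sample is shifted to infinity. So the moments at time $t$ factorize asymptotically, and by \eqref{rate} so do those of $\nu$.

(c) Start the $N$-site system with i.i.d.\ components. As $N\to\infty$, every migration step of the dual up to depth $t$ leads to a new site. So the moments at time $t$ converge to those of independent McKean-Vlasov processes. Since \eqref{rate} is uniform in $N$, the limits in $t$ and $N$ exist, commute, and do not depend on the initial law. The limit is an equilibrium because, by duality, the law at time $t$ is continuous in the initial law.
\end{proof}

For finite $\I$ and irreducible $Q$, let $-\lambda$ be the Perron eigenvalue of $Q-\kappa$. Then $\lambda$ is the {\em mutation load}, that is, the mean of $\kappa$ in the equilibrium of the deterministic mutation-selection equation.

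\begin{corollary}[Explicit conditions]\label{C.expl}
Let $\bar m>0$.

(a) Let $\I$ be finite and $Q$ irreducible. Then $W(\infty)=\infty$ if and only if $\lambda\le\bar m$. The bound in \eqref{rate} is $O(ne^{-(\bar m-\lambda)t})$ if $\lambda<\bar m$, and $O(n/t)$ if $\lambda=\bar m$.

(b) The condition $\lambda\le\bar m$ holds for every $s$ if $\sum_{j\ne i}m_{ij}\le\bar m$ for some type $i$ of maximal fitness. This covers $M=2$, state-independent mutation, and all positive matrices whose off-diagonal entries differ by a factor of at most $M/(M-1)$.

(c) For general $\I$ and $Q'=0$, we have $W(\infty)=\infty$ if and only if $\bar m\,\rho(1/\kappa)\ge1$.
\end{corollary}

\begin{proof}
By the Perron-Frobenius theorem $g(r,u)$ lies between two positive multiples of $e^{(\bar m-\lambda)r}$, and $-\lambda$ is at least each diagonal entry of $Q-\kappa$. This gives (a) and (b). For (c), decompose $Y$ at its resets to get $W(\infty)=\sum_{k\ge0}(\bar m\rho(1/\kappa))^k$.
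\end{proof}

The condition in (c) is the continuous-time form of Kingman's criterion \cite{K} for the absence of condensation in the deterministic house-of-cards model.

\section{Multiple equilibria}

\begin{theorem}[Failure of ergodicity]\label{T.non}
Let $M\ge4$ and $d=2$. In each of the following settings there are $s$, $\chi$ and strictly positive mutation rates for which at least two equilibria exist:

(a) the McKean-Vlasov process with $c=1$;

(b) $S=\Omega_N$, for any $N\ge2$, with suitable $c_\ell>0$ satisfying $\sum_\ell c_\ell/N^\ell=1$;

(c) $S=\Z^D$, for any $D\ge2$, with a suitable irreducible shift-invariant kernel of finite range.

In (b) and (c) the two equilibria are shift-invariant, and there are two constant initial states whose means stay apart for all time. If $M\ge5$ and $\delta>0$, one can arrange in each case that $\lambda\le(1+\delta)\bar m$.
\end{theorem}

It suffices to treat $M=4$ and $M=5$. Indeed, a type can be split into copies which have its fitness and its outgoing rates, share its incoming rates equally, and mutate into each other at a high rate. This preserves $\lambda$ and $\bar m$, and the original process is a projection of the new one. Equilibria lift by taking time averages or, in (a), by splitting the mean equally.

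{\bf Outline.} Subsections \ref{ss.prep} and \ref{ss.ex} contain preparations and the example. Subsection \ref{ss.mv} shows that its mean-field equation is bistable. Subsections \ref{ss.hier} and \ref{ss.lat} carry this over to the spatial systems. From now on $d=2$ and $\I$ is finite.

\subsection{Preparations: finite systems}\label{ss.prep}

A {\em source} of rate $r$ and composition $\sigma\in\CP(\I)$ is an additional drift $r(\sigma-x_\xi)$. In the dual a constant source is one more kind of reset. We write $\partial_\xi f[\nu]$ for the derivative of $f$ in the variable $x_\xi$, in a direction $\nu$ of total mass $0$. Let $n_\xi(t)$ be the number of lines at $\xi$.

\begin{lemma}[Finite systems]\label{L.fin}
Let $S$ be finite and $\bar m>0$, and allow constant sources.

(a) The system has a unique equilibrium $\mu$. For a polynomial $f$, the function $P_tf$ is smooth and $\|\nabla P_tf\|_\infty\le Ce^{-ct}$, uniformly in the migration rates and the sources. If a stationary process $\tilde X$ has the same covariation and additional bounded drifts $\Delta_\xi$, jointly stationary with $\tilde X$, then
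\begin{equation}\label{pert}
E[f(\tilde X)]-\mu(f)=\int_0^\infty\sum_\xi E\big[\partial_\xi P_tf(\tilde X)[\Delta_\xi]\big]\,dt .
\end{equation}

(b) If $\sum_{\xi'}a(\xi',\xi)\le1$ for all $\xi$ and the graph starts with one line, then $\sup_{t,\xi}E[n_\xi(t)^2]$ is bounded by a constant depending only on $s$.
\end{lemma}

\begin{proof}
(a) The number $n_t$ is dominated by a birth and death chain with birth rate $sk$ and death rate $\bar mk+k(k/|S|-1)^+$. This chain has bounded moments, and its extinction time has an exponential tail. Hence $E[n_t]\le Ce^{-ct}$. By duality the derivatives of $P_tf$ of order $j$ are bounded by a multiple of $E[n_t^j]$. This gives the first assertions. By stationarity, $\frac{d}{dt}E[P_tf(\tilde X)]=-\sum_\xi E[\partial_\xi P_tf(\tilde X)[\Delta_\xi]]$. Integrate over $t$.

(b) Let $y(t)=\max_\xi E[n_\xi(t)^2]$. Apply the generator to $n_\xi^2$ at a maximizing site. Births and immigration contribute at most $Cy$, by the Cauchy-Schwarz inequality. Coalescence contributes $-E[n_\xi(n_\xi-1)(2n_\xi-1)]\le3y-2y^{3/2}$. So $y$ is bounded.
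\end{proof}

\subsection{The example and its monotonicity}\label{ss.ex}

Fix $0<\alpha\le10^{-3}$ and $0\le\zeta\le10^{-3}$. The types are $1<2<3<4<5$, with classes $B=\{1,2\}$ and $A=\{4,5\}$. If $\zeta=0$, type $3$ is omitted. Let $Q_0$ have the rates
\[
1\to2:\ 2\alpha,\qquad 2\to1:\ 1,\qquad 5\to4:\ 12\alpha,\qquad 4\to5:\ 5,\qquad i\to3:\ \zeta\quad(i\ne3).
\]
Let $Q_1$ have rate $2$ between neighbouring types and rate $1$ between all other pairs. Put
\[
v(1)=2(\zeta+\alpha),\qquad v(5)=2(\zeta+2\alpha),\qquad v(2)=v(3)=v(4)=2(\zeta-1).
\]
For small $\ve>0$ the example is
\begin{equation}\label{example}
Q=\ve Q_0+\ve^4Q_1,\qquad s\chi=\ve v_\ve+\text{const}.
\end{equation}
Here $v_\ve$ differs from $v$ only at the types $1$ and $5$, by amounts $O(\ve)$ chosen in Proposition \ref{P.cubic}. In Subsection \ref{ss.hier} we add further mutation rates of order $\ve^3$.

The fittest type is $5$. So $\lambda\le\ve(\zeta+12\alpha)+O(\ve^3)$, while $\bar m\ge\ve\zeta$. The last assertion of Theorem \ref{T.non} thus follows on taking $\zeta>0$, $12\alpha<\delta\zeta$ and $\ve$ small.

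For types $i<5$ put $F_i(x)=x(\{j:j>i\})$. Write $x\preceq x'$ if $F_i(x)\le F_i(x')$ for all $i$, and $x\prec x'$ if all these inequalities are strict.

\begin{lemma}[Comparison]\label{L.comp}
The example can be constructed as the strong solution of an equation driven by independent noises, one for each site. Consider two solutions with the same noises, migration rates and source rates, and with adapted source compositions. If the initial states and the compositions are ordered, the solutions remain ordered.
\end{lemma}

\begin{proof}
As in \cite{DL}, represent the martingale part of $F=F_i(x_\xi)$ by
\[
\sqrt2\int_0^1(1_{\{u\le F\}}-F)\,\mathcal W_\xi(du,dt)
\]
with white noises $\mathcal W_\xi$. For two solutions, the quadratic variation of $F-F'$ has density at most $2|F-F'|$. So its local time at $0$ vanishes.

Up to a constant, $s\chi=s_11_{\{1\}}+s_51_{\{5\}}$ with $s_1,s_5>0$. The selection drift of $F_i$ is therefore
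\[
s_5F_4(1-F_i)-s_1(1-F_1)F_i.
\]
Mutation is a sum of state-independent and nearest-neighbour jumps. Hence the drift of each coordinate is Lipschitz, and non-decreasing in all other coordinates and in the sources. Tanaka's formula and Gronwall's lemma, applied to $\sup_{\xi,i}E[(F-F')^+]$, give the comparison. They also give pathwise uniqueness, and so a strong solution.
\end{proof}

\subsection{The McKean-Vlasov process}\label{ss.mv}

The operator $\CA_0=Q_0+v/2$ preserves the functions supported in $B$, and those supported in $A$. In the orders $(1,2)$ and $(5,4)$ it acts on them by
\[
\begin{pmatrix}-\alpha&2\alpha\\1&-2\end{pmatrix},\qquad
\begin{pmatrix}-10\alpha&12\alpha\\5&-6\end{pmatrix}.
\]
Its left null space is spanned by
\[
\pi_B=\zeta\delta_3+(1-\zeta)\frac{\delta_1+\alpha\delta_2}{1+\alpha},\qquad
\pi_A=\zeta\delta_3+(1-\zeta)\frac{\delta_5+2\alpha\delta_4}{1+2\alpha}.
\]
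Its right null vectors $\vp_B\propto2\cdot1_{\{1\}}+1_{\{2\}}$ and $\vp_A\propto6\cdot1_{\{5\}}+5\cdot1_{\{4\}}$ are normalized by $\pi_B(\vp_B)=\pi_A(\vp_A)=1$. One checks that $\vp_B(1),\vp_A(5)\in[1,1.01]$, that $\pi_A(v)=\pi_B(v)=0$, and that
\[
\pi_A(v^2)-\pi_B(v^2)=4\alpha(1-\zeta),\qquad
\pi_B(v\vp_B)-\pi_A(v\vp_A)=\frac{2\alpha}{2+\alpha}-\frac{2\alpha}{3+5\alpha}.
\]
Both differences are positive. Thus $A$ has the larger variance in fitness, while $B$ loses more when selection becomes less effective. Let $\beta>0$ be $5/1152$ times the product of the two differences, and put
\[
\iota=\beta\ve^3,\qquad \theta_p=p\pi_A+(1-p)\pi_B,\qquad \gamma(p)=p(1-p)(p-\tfrac12).
\]
Note that $\theta_p\prec\theta_{p'}$ for $p<p'$.

\begin{proposition}[Limiting equation for equilibria]\label{P.cubic}
One can choose $v_\ve$ so that the following holds. Along a sequence $\ve\to0$, consider stationary one-site diffusions with means $\theta^\ve\to\theta^0$ and drifts
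\[
(\theta^\ve-x)(f)+\ve\big[x(Q_0f)+x(v_\ve f)-x(v_\ve)x(f)\big]+\iota\,\CR_\ve(x)(f),
\]
where the $\CR_\ve$ are affine and uniformly bounded. Suppose $\CR_\ve(\theta^\ve)\to\omega-\omega(1)\theta^0$ for a finite measure $\omega$ with $\omega(A\cup B)>0$, where $\omega(1)$ is its total mass. Then $\theta^0=\theta_p$ for some $p\in[0,1]$, and
\begin{equation}\label{cubic}
\gamma(p)+(1-p)\,\omega(\vp_A)-p\,\omega(\vp_B)=0 .
\end{equation}
\end{proposition}

\begin{proof}
In the expansions we write $\theta,v$ for $\theta^\ve,v_\ve$. Put $\bar v=\theta(v)$, $\hat v=v-\bar v$ and $\CK f=Q_0f+\hat vf$. Let $y=x-\theta$ and $C_n(f_1,\dots,f_n)=E[\prod_iy(f_i)]$. Call $f$ {\em centred} if $\theta(f)=0$.

\step{1}{Moment equations}
For centred $f$, stationarity of the mean gives
\begin{equation}\label{m1}
\theta(\CK f)-C_2(v,f)=-\beta\ve^2\CR_\ve(\theta)(f).
\end{equation}
Hence $y(f)$ has drift $-y(f)+\ve[y(\CK f)-y(v)y(f)+C_2(v,f)]+O(\ve^3)$. For centred $f,g$ the covariation density is $2[\theta(fg)+y(fg)-y(f)y(g)]$. For centred $f,g,h,k$ we obtain
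\begin{align}
4C_2(f,g)&=2\theta(fg)+\ve\big[C_2(\CK f,g)+C_2(f,\CK g)-2C_3(v,f,g)\big]+O(\ve^3),\label{m2}\\
9C_3(f,g,h)&=2\sum C_2(fg,h)+\ve\Big[\sum C_3(\CK f,g,h)-3C_4(v,f,g,h)\label{m3}\\
&\hspace{35mm}+\sum C_2(v,f)C_2(g,h)\Big]+O(\ve^3),\notag\\
16C_4(f,g,h,k)&=2\sum\big[\theta(fg)C_2(h,k)+C_3(fg,h,k)\big]+O(\ve).\notag
\end{align}
The sums in \eqref{m3} run over the three choices of the distinguished argument. The last sum runs over the six pairs. Up to $O(\ve)$, therefore,
\begin{equation}\label{zero}
C_2=\tfrac12\theta(fg),\qquad C_3=\tfrac13\theta(fgh),\qquad
C_4=\tfrac14\theta(fghk)+\tfrac1{24}\sum\theta(fg)\theta(hk),
\end{equation}
with a sum over the three pairings. By \eqref{m1}, for centred $f$,
\begin{equation}\label{lead}
\theta(\CK f)=\tfrac12\theta(vf)+O(\ve),\qquad \theta(Q_0f)=-\tfrac12\theta(vf)+O(\ve).
\end{equation}

\step{2}{Location of the limit}
Let $\vp=\vp_A+\vp_B$ and $f=\vp-\theta(\vp)$. Since $|\CK\vp|\le C\vp$, both $E|y(f)|$ and $E|y(\CK f)|$ are $O(\theta(\vp))$. So \eqref{m1} and \eqref{m2} give
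\[
-\tfrac12\bar v\,\theta(\vp)+O(\ve\theta(\vp)+\ve^3)=-\beta\ve^2\CR_\ve(\theta)(\vp).
\]
If $\theta^0=\delta_3$, then $\bar v\to2(\zeta-1)<0$ and the left side is at least $-O(\ve^3)$. The right side is asymptotic to $-\beta\ve^2\omega(\vp)$, a contradiction. Thus $\theta^0(\vp)>0$, and the same equation gives $\bar v=O(\ve)$. Now \eqref{lead} implies $\theta^0\CA_0=0$, that is, $\theta^0=\theta_p$.

\step{3}{Second order}
Put $\Sigma(f,g)=\frac18(g\CK f+f\CK g)-\frac16\hat vfg$. For centred $f$, \eqref{lead} gives
\[
\theta(\Sigma(f,1))=(\tfrac1{16}+\tfrac18-\tfrac16)\theta(vf)+O(\ve)=\tfrac1{48}\theta(vf)+O(\ve).
\]
Insert \eqref{zero} in \eqref{m2}, and replace $g$ by $g-\theta(g)$. For centred $f$ and arbitrary $g$ this yields
\begin{equation}\label{one}
C_2(f,g)=\tfrac12\theta(fg)+\ve\big[\theta(\Sigma(f,g))-\tfrac1{48}\theta(g)\theta(vf)\big]+O(\ve^2).
\end{equation}

Let $f$ be centred, $V=\theta(v^2)$ and $J=V\theta(vf)$. We write ``lin'' for a term $\theta(\mathcal Bf)$, where $\mathcal Bf$ is a fixed linear combination of expressions built from $f$ and $v$ by taking products and applying $Q_0$. In the last coefficient of an expansion we may replace $\hat v$ by $v$, since $\bar v=O(\ve)$.

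Apply \eqref{m3} to $(\hat v,\hat v,f)$, and use \eqref{zero}--\eqref{one}. Apart from terms lin, its four terms contribute to the coefficient of $\ve$, in order,
\[
-2\cdot3\cdot\tfrac1{48}J,\qquad -3\cdot\tfrac13\cdot\tfrac12J,\qquad -3\cdot\tfrac3{24}J,\qquad 3\cdot\tfrac14J .
\]
The second of these comes from centring $\CK f$ and $\CK\hat v$. Their sum is $-J/4$, so
\[
C_3(v,v,f)=\tfrac13\theta(\hat v^2f)+\ve\big[\text{lin}-\tfrac1{36}J\big]+O(\ve^2).
\]
Next apply \eqref{m2} to $(\hat v,f)$. The three terms in the bracket contribute $-\frac1{96}J$, $-\frac1{96}J$ and $\frac1{18}J$ to the coefficient of $\ve^2$. Hence
\[
C_2(v,f)=\tfrac12\theta(vf)+\ve\,\theta(\Sigma(\hat v,f))+\ve^2\big[\theta(\CA_2f)+\tfrac5{576}J\big]+O(\ve^3),
\]
where $\theta(\CA_2f)$ collects the terms lin. With $\CA_1f=\frac18(vQ_0f+fQ_0v)+\frac1{12}v^2f$ we have
\begin{align*}
\theta(\Sigma(\hat v,f))&=\theta(\CA_1f)-\bar v\big[\tfrac18\theta(Q_0f)+\tfrac16\theta(vf)\big]\\
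&=\theta(\CA_1f)-\tfrac5{48}\bar v\,\theta(vf)+O(\ve^2).
\end{align*}
Put $\CA^\ve=Q_0+v/2-\ve\CA_1-\ve^2\CA_2$. This matrix depends on $\ve$ and $v_\ve$, but not on $\theta$. For centred $f$, equation \eqref{m1} becomes
\begin{equation}\label{two}
\theta(\CA^\ve f)+\big[\tfrac5{48}\ve\bar v-\tfrac5{576}\ve^2V\big]\theta(vf)+\beta\ve^2\CR_\ve(\theta)(f)=O(\ve^3).
\end{equation}

\step{4}{Choice of $v_\ve$ and conclusion}
Like $Q_0$, the matrix $\CA^\ve$ preserves the functions supported in $A$, and those supported in $B$. At $\ve=0$ each block has the simple eigenvalue $0$. The derivative of this pair of eigenvalues with respect to $(v(5),v(1))$ is diagonal with positive entries. By the implicit function theorem we can choose $v_\ve$ so that both eigenvalues equal $\ve V_*/48$, where $V_*=\theta_{1/2}(v^2)$ is computed at $\ve=0$. Let $\vp_A^\ve\to\vp_A$ and $\vp_B^\ve\to\vp_B$ be the eigenfunctions.

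Apply \eqref{two} to the centred version of $\vp_A^\ve+\vp_B^\ve$. This gives $\theta(\CA^\ve1)=\ve V_*/48+O(\ve^2)$. On the other hand, by \eqref{lead},
\[
\theta(\CA^\ve1)=\tfrac12\bar v-\ve(\tfrac1{12}-\tfrac1{16})V+O(\ve^2).
\]
Thus $\bar v=\ve(V+V_*)/24+O(\ve^2)$, and the bracket in \eqref{two} equals $\frac5{1152}\ve^2(V_*-V)+O(\ve^3)$.

Finally take $f=\theta(\vp_B^\ve)\vp_A^\ve-\theta(\vp_A^\ve)\vp_B^\ve$. It is a centred eigenfunction, so $\theta(\CA^\ve f)=0$. As $\ve\to0$ we have $f\to(1-p)\vp_A-p\vp_B$ and
\begin{align*}
\theta(vf)&\to p(1-p)\big[\pi_A(v\vp_A)-\pi_B(v\vp_B)\big],\\
V-V_*&\to(p-\tfrac12)\big[\pi_A(v^2)-\pi_B(v^2)\big].
\end{align*}
Divide \eqref{two} by $\beta\ve^2$ to obtain \eqref{cubic}.
\end{proof}

Let $\Psi(\theta)$ be the equilibrium mean of one site of the example \eqref{example} with a source of rate $1$ and composition $\theta$. By Lemmas \ref{L.fin} and \ref{L.comp}, $\Psi$ is continuous and increasing. Its fixed points correspond to the McKean-Vlasov equilibria.

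\begin{lemma}[Bistability]\label{L.bi}
Let $\eta=\iota/18$. For small $\ve$ there is $\theta^+\succ\theta_{3/4}$ such that

(i) $\Psi((1-\eta)\theta^++\eta\delta_1)\succ\theta^+$;

(ii) every fixed point $\theta$ of $\theta\mapsto\Psi((1-2\eta)\theta+2\eta\theta^+)$ satisfies $\theta\succ\theta^+$.

There is also $\theta^-\prec\theta_{1/4}$ for which the same holds with the order reversed and with $\delta_5$ in place of $\delta_1$.
\end{lemma}

\begin{proof}
By Brouwer's theorem there are $\theta,\theta^+$ with
\[
\theta^+=(1-\iota)\theta+\iota\theta_{3/4},\qquad \theta=\Psi((1-\eta)\theta^++\eta\delta_1).
\]
Proposition \ref{P.cubic} applies with $\omega=\theta_{3/4}+\delta_1/18$, the mutation $\ve^4Q_1$ being absorbed in $\CR_\ve$. Equation \eqref{cubic} reads $\gamma(p)+\frac34-p-p\vp_B(1)/18=0$. The left side is strictly decreasing, since $\gamma'\le\frac14$. At $p=\frac34$ it is at least $\frac3{64}-\frac{1.01}{24}>0$. So $\theta\to\theta_{p^+}$ for the unique root $p^+>\frac34$. For small $\ve$ this gives $\theta\succ\theta^+\succ\theta_{3/4}$, and hence (i).

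For (ii) the limiting equation is $\gamma(p)+(p^+-p)/9=0$. It suffices to show that its left side is positive on $[0,p^+]$. On $[0,\frac37]$ we have $-\gamma(p)\le(1-p)/16\le(\frac34-p)/9$. On $[\frac37,\frac12]$ we have $-\gamma(p)\le\frac1{56}<\frac1{36}$. On $(\frac12,p^+]$ we have $\gamma>0$. The argument for $\theta^-$ is the same, with $p$ replaced by $1-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.non}(a)]
By (i), $\Psi(\theta^+)\succeq\theta^+$ and $\Psi(\theta^-)\preceq\theta^-$. Iterating $\Psi$ gives one fixed point above $\theta^+$ and one below $\theta^-$.
\end{proof}

\subsection{The hierarchical group}\label{ss.hier}

Put $h_0=\iota/8$. For $h\in[0,h_0]$, add to \eqref{example} state-independent mutation to type $5$ at rate $h$ and to type $1$ at rate $h_0-h$. Raising $h$ by $z$ adds the drift $ze$, where $e=\delta_5-\delta_1$; that is, it adds $z$ to the drift of every $F_i$. Because of $Q_1$, this also makes sense for $h$ slightly above $h_0$. We shall choose the kernel so that the equilibrium has a jump as a function of $h$.

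A {\em block} is the system on a ball of $\Omega_N$, with hierarchical migration inside the ball and the same constant source at each site, the total rate being $1$. By \eqref{pert} its equilibrium $\mu$ satisfies
\begin{equation}\label{russo}
\partial_h\mu(f)=\int_0^\infty\sum_\xi\mu\big(\partial_\xi P_tf[e]\big)\,dt .
\end{equation}
Both $\mu(f)$ and this derivative are continuous in $h$, the source and the migration rates. For increasing $f$ the integrand is non-negative. We call $\min_i\partial_h\mu(F_i(x_0))$ the {\em slope} of the block.

Fix a ball $K$ with its internal migration, and rates $w,r>0$ which bring the total to $1$. Form a larger block $H$ from $n$ translates of $K$, with jumps to a uniform point of $H$ at rate $w$ and a source $\sigma$ of rate $r$. The next lemma is in the spirit of Russo's approximate zero-one law \cite{R}.

\begin{lemma}[Bounded slope implies concentration]\label{L.conc}
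Suppose that, along a sequence $n\to\infty$, the slopes of $H$ are bounded, $(\sigma_n,h_n)\to(\sigma,h)$, and the equilibrium means converge to $\theta$. Let $\mu$ be the equilibrium of $K$ with parameter $h$ and a source of rate $w+r$ and composition $(w\theta+r\sigma)/(w+r)$. Then any fixed number of translates of $K$ converge in law to independent copies of $\mu$. In particular $\mu$ has mean $\theta$.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the equilibrium of $H$, and $U_i=|H|^{-1}\sum_\xi F_i(x_\xi)$. We show that $\mathrm{Var}_{\mu_n}(U_i)\to0$ for all $i$. The assertion then follows from \eqref{pert}, applied to finitely many translates of $K$ with the average over $H$ as a random source. Constants may depend on $\ve$ and $K$.

\step{1}{All coordinates have bounded derivative}
Let $b_i$ be the drift of $F_i(x_0)$ without migration. By shift invariance $\mu_n(b_i)=0$. For a neighbouring index $j$ and large $C$, the function $b_i+CF_i-\ve^4F_j$ is increasing in $x_0$ and in $h$. Since $\mu_n$ increases with $h$, we get $\ve^4\partial_h\mu_n(U_j)\le C\partial_h\mu_n(U_i)$. So all $\partial_h\mu_n(U_i)$ are bounded.

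\step{2}{A variance inequality}
Fix $i$, and put $u_t=P_tU_i$ and $D_{\xi,t}=\partial_\xi u_t[e]$. As $u_t$ is increasing, the function $j\mapsto\partial_\xi u_t[\delta_j-\delta_1]$ takes values in $[0,D_{\xi,t}]$. By It\^o's formula and \eqref{russo},
\[
\mathrm{Var}_{\mu_n}(U_i)\le2\int_0^\infty\sum_\xi\mu_n(D_{\xi,t}^2)\,dt
\le2\sup_{\xi,t}\|D_{\xi,t}\|_\infty\;\partial_h\mu_n(U_i).
\]
By duality and Lemma \ref{L.fin}(b), the second derivatives of $u_t$ in $x_\xi$ are bounded uniformly in $t$ and $n$. By Taylor's formula in the directions $\delta_j-x_\xi$, it therefore suffices to prove
\begin{equation}\label{osc}
\sup_t\sup_{X,X'}\big(u_t(X')-u_t(X)\big)\to0,
\end{equation}
where $X$ and $X'$ differ only in $K$.

\step{3}{Proof of \eqref{osc}}
Fix $T$. The dual starts at a uniform site of $H$. For $t\le T$ the difference is at most the expected number of lines in $K$, which is at most $e^{sT}/n$.

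For $t>T$, let $P^+$ and $P^-$ be the semigroups in which all migrants from $K$ to other sites are replaced by type $5$ and by type $1$, respectively. By comparison,
\[
u_t(X')-u_t(X)\le P_T^+u_{t-T}(X')-P_T^-u_{t-T}(X).
\]
In the dual of the right side, a line which jumps into $K$ at a depth in $[t-T,t]$ ends, and receives type $5$ or $1$. So no line enters $K$ in this period. At its beginning the expected number of lines in $K$ is bounded, by Lemma \ref{L.fin}(b). Comparison with the birth and death chain in the proof of Lemma \ref{L.fin}(a) shows that $K$ is empty at depth $t$, except with a probability $\delta(T)$ which tends to $0$ as $T\to\infty$, uniformly in $n$. Up to this error we may replace $X'$ by $X$.

For lines outside $K$, regard the jumps into $K$ and the resets of rate $\ve^4$ per type contained in $\ve^4Q_1$ as one kind of event. The two dual graphs then have the same law. They differ only in the type drawn at these events, whose law is proportional to $\ve^4\sum_j\delta_j+(w/n)\delta_5$ in one case and to $\ve^4\sum_j\delta_j+(w/n)\delta_1$ in the other. The relative entropy of these laws is $O(n^{-2})$. The expected number of events in the period is $O(Tn)$, by Lemma \ref{L.fin}(b). Pinsker's inequality gives
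\[
P_T^+u_{t-T}(X)-P_T^-u_{t-T}(X)\le C\sqrt{T/n}.
\]
Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.non}(b)]
Put $\mathsf p(x)=x(A)/(1-\zeta)$, so that $\mathsf p(\theta_p)=p$. Let $\sigma_0=(\delta_1+\delta_5)/2$ and $r_k=2^{1-k}\ve^4$.

We construct balls $H_1\subset H_2\subset\cdots$ and positive rates for all levels, such that the levels up to the radius of $H_k$ have total rate $1-r_k$. Let $\Psi_k(\sigma,h)$ be the equilibrium mean of the block $H_k$ with a source $\sigma$ of rate $r_k$. For one of the intervals $I=[\frac14,\frac13]$ and $I=[\frac23,\frac34]$ we shall achieve
\begin{align}
&\mathsf p(\Psi_1(\delta_5,0))<\tfrac14,\qquad \mathsf p(\Psi_1(\delta_1,h_0))>\tfrac34,\label{ends}\\
&\text{the slope of $H_k$ exceeds $2/r_k$ whenever }\mathsf p(\Psi_k(\sigma,h))\in I.\label{steep}
\end{align}
Since $(\sigma,h)$ ranges over a compact set, these conditions are open in the rates. At each stage we may therefore first put the whole new rate on the top level of the new ball, and afterwards move small positive amounts to the levels we skipped.

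\step{1}{The first block}
Let $K$ be one site, $w=1-r_1$ and $r=r_1$. Proposition \ref{P.cubic} applies to the limits $\theta$ in Lemma \ref{L.conc}, with $\omega$ a limit of $(h\delta_5+(h_0-h)\delta_1)/\iota$. So we can fix $\ve$ so small that $r_1\le h_0/100$ and that, for every such limit, $p=\mathsf p(\theta)$ satisfies
\[
|h/h_0-\mathsf h(p)|\le0.02,\qquad\text{where }\mathsf h(p)=p-8\gamma(p)=1-\mathsf h(1-p).
\]
On $[0,\frac34]$ we have $1-\mathsf h(p)\ge(1-p)/2\ge\frac18$. On $[\frac14,\frac13]$ we have $\mathsf h(p)-\frac12=(\frac12-p)(8p(1-p)-1)\ge\frac1{12}$.

For $\sigma=\delta_1$ the mean value theorem gives $h_n\in[0.9h_0,h_0]$ with slope at most $10/h_0$. Every corresponding limit has $p>\frac34$. By monotonicity in $h$ this proves the second half of \eqref{ends} for large $n$. The first half is symmetric.

Suppose $\mathsf p(\Psi_1(\sigma_0,h_0/2))\ge\frac12$ for infinitely many $n$, and take $I=[\frac14,\frac13]$. If \eqref{steep} failed for infinitely many of these $n$, at points $(\sigma_n,h_n)$, we would get a limit with $p\in I$, and so $h>0.55h_0$. Then eventually $h_n\ge h_0/2+r_1$, which implies $\Psi_1(\sigma_n,h_n)\succeq\Psi_1(\sigma_0,h_0/2)$. This contradicts $p\in I$. In the remaining case take $I=[\frac23,\frac34]$ and argue symmetrically.

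\step{2}{Induction}
Let $K=H_k$ and $w=r=r_k/2$. Suppose \eqref{steep} fails at stage $k+1$ for infinitely many $n$. Along a subsequence Lemma \ref{L.conc} applies, with $\mathsf p(\theta)\in I$. By \eqref{steep} at stage $k$, the equilibrium $\mu$ has slope larger than $1/w$. Choose $T$ such that the integral in \eqref{russo} over $[0,T]$ exceeds $1/w$ for each $f=F_i(x_0)$.

Start $H$ in $\mu_n$, and run it with parameter $h_n+z$ for small $z\ge0$. By comparison its mean $\theta_{n,t}(z)$ increases in $t$. The derivatives of its coordinates $F_i$ at $z=0$ are integrals as in \eqref{russo} over $[0,t]$. By Step 1 of the last proof they are bounded uniformly in $n$ and $t$. For fixed $t$ the second derivatives in $z$ are bounded uniformly in $n$, since in the dual $z$ enters only through the law of the types drawn at resets.

As $n\to\infty$, each top-level jump of the dual leads to a new translate of $K$. By Lemma \ref{L.conc}, $\theta_{n,t}(z)$ therefore converges to a limit $\theta_t(z)$. This limit is the mean at time $t$ of the block $K$, started in $\mu$, with parameter $h+z$ and time-dependent source $(\theta_\cdot(z)+\sigma)/2$. We have $\theta_t(0)=\theta$, and
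\[
\psi(t)=\min_i\partial_zF_i(\theta_t(z))\big|_{z=0}
\]
is non-negative and bounded in $t$.

At time $t$ the law of this block dominates $\mu$. From then on the drift of each coordinate exceeds that of the dynamics with equilibrium $\mu$ by at least
\[
z+w\min_i\big[F_i(\theta_t(z))-F_i(\theta)\big]=z(1+w\psi(t))+o(z).
\]
By comparison and the choice of $T$,
\[
\psi(t+T)\ge(1+w\psi(t))/w=\psi(t)+1/w .
\]
This contradicts boundedness. So \eqref{steep} holds at stage $k+1$ for large $n$.

\step{3}{The infinite system}
Write $I=[p_1,p_2]$. By comparison, $\Psi_k(\delta_5,h)$ decreases and $\Psi_k(\delta_1,h)$ increases in $k$. So the compact sets
\[
J_k=\{h\in[0,h_0]:\ \mathsf p(\Psi_k(\delta_1,h))\le p_1,\ \ \mathsf p(\Psi_k(\delta_5,h))\ge p_2\}
\]
decrease. By \eqref{ends} and \eqref{steep}, $\mathsf p(\Psi_k(\sigma_0,h))$ passes from $p_1$ to $p_2$ over an interval of $h$ of length at most $r_k/2$. Replacing $\sigma_0$ by $\delta_5$ has the same effect as raising $h$ by $r_k/2$. So the left end of this interval lies in $J_k$.

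Choose $h\in\bigcap_kJ_k$. Since $r_k\to0$, duality shows that at a fixed time the blocks converge to the system on $\Omega_N$. Hence $E[\mathsf p(x_0(t))]\ge p_2$ for all $t$ if all sites start in $\delta_5$, and $E[\mathsf p(x_0(t))]\le p_1$ if they start in $\delta_1$. By Lemma \ref{L.comp} both laws are monotone in $t$. They converge to distinct shift-invariant equilibria.
\end{proof}

\subsection{The lattice $\Z^D$}\label{ss.lat}

We use Toom's stability theorem \cite{T}, in the form given in \cite[Section 1.2]{SST}. Let $A_1,A_2,A_3\subset\Z^D$ be finite non-empty sets whose convex hulls have no common point. Consider the automaton in which $z$ receives the value $1$ when one of the sets $z+A_i$ was all $1$ at the previous step, and otherwise $0$. Then reset each value to $0$ independently with probability $\delta$. Started from all $1$, the density of ones tends to $1$ as $\delta\to0$, uniformly in time.

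We also use the following consequence of \cite{LSS}. A random $\{0,1\}$-field with a fixed range of dependence, whose marginals are close enough to $1$, dominates an i.i.d.\ field of density $1-\delta$.

\begin{proof}[Proof of Theorem \ref{T.non}(c)]
Take the example \eqref{example} with $\ve$ as in Lemma \ref{L.bi}. Distances are in the maximum norm. Let $\bar x_\xi$ be the average of the $x_{\xi'}$ within distance $R$ of $\xi$. The migration drift at $\xi$ will be $y_\xi-x_\xi$, where
\[
y_\xi=(1-2\eta)\bar x_\xi+\eta\bar x_{\xi+bRe_1}+\eta\bar x_{\xi+bRe_2}.
\]
The integer $b$ is chosen below, and $R$ is chosen last. Start all sites in $\delta_5$, and give them this value also at negative times.

\step{1}{Local lower bounds}
The iterates of the map in Lemma \ref{L.bi}(ii), started at $\delta_1$, increase to a fixed point. So one of them is $\succ\theta^+$. This remains true if we mix each image with a small multiple of $\delta_1$. Since $\Psi\succ\delta_1$, we get $\vartheta_0=\delta_1,\vartheta_1,\dots,\vartheta_l=\theta^+$ such that each of the pairs
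\[
(\vartheta,\vartheta')=\big((1-2\eta)\vartheta_j+2\eta\theta^+,\ \vartheta_{j+1}\big),\quad j<l,
\]
satisfies $\vartheta'\prec\Psi(\vartheta)$. By Lemma \ref{L.bi}(i), so does the pair $((1-\eta)\theta^++\eta\delta_1,\ \theta^+)$.

For each pair, site $\xi$ and time $t$, consider the one-site diffusion driven by $\mathcal W_\xi$ which starts in $\delta_1$ at time $t-T$, and has source $\vartheta$ until time $t$ and source $\delta_1$ afterwards. Choose $T$ large and then $\tau$ small, with $T/\tau$ an integer, so that its mean is $\succ\vartheta'$ on $[t,t+\tau]$.

For $t\in\tau\mathbb N_0$ call $(\xi,t)$ {\em regular} if, for every pair, the average of these diffusions over the sites within distance $R$ of $\xi$ is $\succeq\vartheta'$ on $[t,t+\tau]$. The diffusions at different sites are i.i.d. By the law of large numbers in path space and the bounded differences inequality, regularity fails with probability at most $Ce^{-cR^D}$.

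At a regular point, Lemma \ref{L.comp} gives the following rule. If $y_{\xi'}\succeq\vartheta$ on $[t-T,t]$ for all $\xi'$ within distance $R$ of $\xi$, then $\bar x_\xi\succeq\vartheta'$ on $[t,t+\tau]$.

\step{2}{Persistence and growth}
Call $\xi$ {\em good} at time $t$ if $\bar x_\xi\succeq\theta^+$ on $[t-T,t]$. Put $q=(l+1)T/\tau$, and assume that all points used below are regular.

Let $i\in\{1,2\}$. By the rule for the last pair, $\xi$ is good at time $t+\tau$ if all sites within distance $R$ of $\{\xi,\xi+bRe_i\}$ are good at time $t$. Iterating, $\xi$ is good throughout $[t,t+q\tau]$ if all sites within distance $qR$ of $\xi+\{0,\dots,q\}bRe_i$ are good at time $t$.

Now suppose that all sites within distance $lR$ of $\{\xi+bRe_1,\xi+bRe_2\}$ are good throughout $[t,t+q\tau]$. By induction on $j$, the other pairs give $\bar x_{\xi'}\succeq\vartheta_j$ on $[t+jT,t+q\tau]$ for $|\xi'-\xi|\le(l-j)R$. So $\xi$ is good at time $t+q\tau$.

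\step{3}{Comparison with an automaton}
Give $z\in\Z^D$ the value $1$ at step $k$ if all sites of $Rz+[0,R)^D$ are good at time $kq\tau$. With $\Lambda=\{-2q,\dots,2q\}^D$, put
\[
A_i=\{0,\dots,q\}be_i+\Lambda\quad(i=1,2),\qquad
A_3=\bigcup_{i=1,2}\big(\{1,\dots,q+1\}be_i+\Lambda\big).
\]
By Step 2, $z$ has value $1$ if one of the sets $z+A_i$ was all $1$ at the previous step, unless one of $O(R^D)$ points within distance $O(R)$ of $Rz$ is irregular during this step. These exceptional events depend only on the noises. Their range of dependence in $(z,k)$ is bounded in $R$, and their probability tends to $0$ as $R\to\infty$.

The sets $A_1,A_2,A_3$ lie in $\{z_2\le2q\}$, $\{z_1\le2q\}$ and $\{z_1+z_2\ge b-4q\}$. For $b=9q$ these half-spaces have no common point. Toom's theorem shows that $P(\bar x_0(t)\succeq\theta^+)\to1$ as $R\to\infty$, uniformly in $t\in q\tau\mathbb N_0$.

The same argument, with common values of $l,T,\tau$, applies to $\theta^-$ and the initial state $\delta_1$. For large $R$ the monotone limits from the two constant initial states are therefore distinct.
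\end{proof}

\section{Three types}

\begin{theorem}[Number of types for general migration]\label{T.three}
The following holds if and only if $M\le2$: every system with $M$ types, strictly positive mutation rates and bounded migration rates on a countable set is ergodic.
\end{theorem}

\begin{proof}
For $M\le2$ use Corollary \ref{C.expl}(b). By splitting types, it remains to give an example with $M=3$.

Let $d=2$ and $s\chi=\ve v+\text{const}$, where now $e^v=(5,\frac14,1)$. Let $1\to2$ have rate $18\ve^2$ and $2\to1$ rate $\ve^2$, and add $\ve^4$ to all six mutation rates. Put $\pi=(\frac1{19},\frac{18}{19},0)$, and define
\[
(\mathcal T\theta)(f)=\theta(e^vf)/\theta(e^v),\qquad \Pi\theta=\theta(\{3\})\delta_3+(1-\theta(\{3\}))\pi .
\]
Let $\Psi^c(\theta)$ be the equilibrium mean of one site with a source $\theta$ of rate $c$.

\step{1}{Fast and slow sites}
As in \eqref{zero}, the first two moment equations give
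\[
\Psi^1(\theta)(f)=\theta(f)+\tfrac\ve2\big[\theta(vf)-\theta(v)\theta(f)\big]+O(\ve^2).
\]
This is an Euler step for the selection equation. With $k=\lfloor2/\ve\rfloor$, the $k$-th iterate of $\Psi^1$ therefore converges uniformly to $\mathcal T$ as $\ve\to0$.

For $c=\ve^3$ let $x_i=x(\{i\})$ and $\mathcal H_i=E[x_i(1-x_i)]$. Stationarity gives $2\mathcal H_i\le C\ve\mathcal H_i+C\ve^2$, and for $i=3$ the last term is $C\ve^3$. The mean selection drift of $x_i$ is $O(\ve\mathcal H_i)$. The equations for the means now give $E[x_3]=\theta(\{3\})+O(\ve)$ and $E[x_2]=18E[x_1]+O(\ve)$. So $\Psi^{\ve^3}\to\Pi$ uniformly.

\step{2}{A bistable composition}
Let $\Phi(\theta)=\Pi\mathcal T(\frac12\theta+\frac12\mathcal T\theta)$. Its values lie on the segment $\{p\delta_3+(1-p)\pi\}$. We have $\pi(e^v)=\frac12$ and $\pi(e^{2v})=\frac{11}8$. On the segment, with $Z=(1+p)/2$, the map $\Phi$ therefore multiplies the odds $p/(1-p)$ by
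\[
\frac{Z+1}{Z/2+11/8}=\frac{12+4p}{13+2p}.
\]
So it maps $[0,\frac14]$ into $[0,\frac14)$ and $[\frac34,1]$ into $(\frac34,1]$. Let $\mathcal U^-$ and $\mathcal U^+$ be the closed $\delta$-neighbourhoods of these two pieces of the segment. For small $\delta$ they are disjoint, and $\Phi$ maps each into its own piece. Thus every point within distance $\delta$ of $\Phi(\mathcal U^\pm)$ lies in $\mathcal U^\pm$.

\step{3}{The geographic space}
Let $S$ be a rooted tree whose sites have labels $0,\dots,2k$, the root having label $0$. A site with label $i\ge1$ has $n$ children with label $i-1$. If $i=k+1$, it has $n$ further children with label $0$. A site with label $0$ has $n$ children with label $2k$. Each site receives migrants uniformly from its children, at total rate $\ve^3$ if its label is $0$ and at total rate $1$ otherwise.

On every path from the root, freeze the $j$-th subsequent site with label $0$ at one fixed point of $\mathcal U^+$. Let $\theta^{(j)}$ be the mean at the root in the equilibrium of the remaining finite system. The children of a site are independent, so the composition of its immigrants differs from its mean by $O(n^{-1/2})$ in $L^1$. By \eqref{pert} and Step 1, for $\ve$ small and then $n$ large, $\theta^{(j+1)}$ is within distance $\delta$ of $\Phi(\theta^{(j)})$ for all $j$. Hence $\theta^{(j)}\in\mathcal U^+$ for all $j$.

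By duality the truncated semigroups converge uniformly on polynomials. So a limit point of these equilibria is an equilibrium on $S$, with mean at the root in $\mathcal U^+$. The same argument gives one with mean in $\mathcal U^-$.
\end{proof}

\section*{Index of Notation}
\begin{itemize}
\item $\CP(\I)$: probability measures on the type space.
\item $\bar m$, $\rho$: rate and law of state-independent mutation.
\item $\kappa=s(1-\chi)$; $\lambda$: the mutation load; $W$: the function in Theorem \ref{T.res}.
\item $F_i$, $\preceq$, $\prec$: tail masses and the orders they define (Subsection \ref{ss.ex}).
\item $\Psi$, $\Psi_k$, $\Psi^c$: equilibrium means as functions of the source.
\end{itemize}

\end{document}
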